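# Near-perfect preparation and sharp propagation range of anomalous counterpropagating edge states in a periodically driven optical Raman lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Zhang [arXiv:2411.13940] proposed loading the counterpropagating edge states of the anomalous Floquet valley-Hall (AFVH) phase with a kicked Gaussian cloud, and found numerically that their motion survives long-range disorder. We strengthen both results. At weak Raman coupling, a kicked Gaussian puts at most half of the atoms into the target mode, whereas a spin helix reflected from the boundary loads that mode with probability tending to one. For impurities of range $d$ lattice constants, we prove that an edge packet moves ballistically up to the time $e^{2qd}$, for any $q<\pi$. This holds for every impurity configuration whose strength is below a threshold independent of $d$. The exponent is optimal: for any $q>\pi$, an explicit and arbitrarily weak configuration confines the packet within the distance $e^{2qd}$. The transport results require only simple properties of the clean edge modes, which we prove at weak Raman coupling for all but isolated drive amplitudes.

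## I. Introduction

A periodically driven lattice can carry edge modes that the Chern numbers of its bands do not predict [1]. In the AFVH phase [2], even the winding numbers of both quasienergy gaps vanish. Each gap nevertheless contains two counterpropagating modes, separated by half of the Brillouin zone. This phase has been realized in an optical Raman lattice [3], and real-space edge motion has been imaged in another driven lattice [4].

Building on Refs. [4,5], Hou and Zhang [6] showed how the spin and momentum of a Gaussian cloud select among the four AFVH edge modes. Their transverse kick, $q_y=0$ or $\pi$, matches the sign pattern of the mode on the first two rows. Reservoir-based loading of static Chern insulators has also been studied [7,8].

The evidence that AFVH transport resists smooth disorder is numerical [2,3,6], and it does not determine how long the protection lasts. For static systems, exponentially weak backscattering has been derived semiclassically for valley-Hall channels [9] and smooth random potentials [10], and rigorously for an analytic barrier in one dimension [11]. Valley-Hall modes at a sharp bend are treated in Ref. [12]. These works do not control a packet that crosses exponentially many impurities in an arbitrary arrangement, where the reflected waves can add coherently.

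Here we give an asymptotically perfect loading protocol and determine the exponent of the worst-case propagation range. Adding reflection amplitudes would guarantee only a range of about $e^{\pi d}$. We obtain $e^{2\pi d}$ by combining exponentially accurate decoupling, in the spirit of Ref. [13], with a sum rule modeled on those of Kotani and of Deift and Killip [14].

Section II describes the model and its clean edge modes. Section III treats preparation, and Sec. IV states the transport bound and its optimality. Section V discusses the scope of the results. The longer proofs are in the Appendixes.

## II. Model

We use the model of Refs. [3,6] on the half-plane $x\in\mathbb Z$, $y\ge1$. The lattice constant and the hopping $t_0$ are set to one, and $\lambda=2t_{\rm so}$ is the Raman coupling:

$$
H(t)=[m_z+2V_0\cos\omega t+V(x,y)-2\cos k_x-2\cos k_y]\sigma_z+\lambda(\sin k_x\,\sigma_x+\sin k_y\,\sigma_y).\tag{1}
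$$

Here $V$ is the disorder, $(e^{\pm ik_y}\psi)(y)=\psi(y\pm1)$, and $\psi(0)=0$. The period is $T=2\pi/\omega$, and $U(t)$ is the propagator from time zero. With $m_n=m_z-n\omega/2$, the AFVH phase is the region

$$
m_{-1}>4>m_0,\qquad m_1>0>m_2,\qquad m_3>-4>m_4.\tag{2}
$$

Let $K=H(t)-i\partial_t$ be the quasienergy operator [15], with the time-averaged inner product. It acts on $T$-periodic functions for the 0 gap and on antiperiodic functions for the $\pi$ gap. The gap center is then at $K=0$ in both cases. For $V=0$ we write $K^0$, and $K(k)$ for its restriction to $k_x=k$.

Put $\alpha=4V_0/\omega$. We use the basis $|n,\sigma\rangle=e^{-i\sigma_z(n\omega t+\alpha\sin\omega t)/2}|\sigma\rangle$, with $n$ even for the 0 gap and odd for the $\pi$ gap. In this basis, exactly,

$$
K(k)=D\sigma_z+\lambda\mathcal J(\sin k\,\sigma_x+\sin k_y\,\sigma_y).\tag{3}
$$

The operator $D$ is diagonal in $n$, with blocks $D_n=m_n-2\cos k-2\cos k_y$. The Bessel matrix $\mathcal J_{nn'}=J_{-(n+n')/2}(\alpha)$ is real, symmetric and unitary. The diagonal blocks of Eq. (3) are the effective Hamiltonians of Refs. [2,6].

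The transport bound requires one property of the clean edge.

**(E)** $K(k)$ is invertible for $k\ne0,\pi$. At $k=0$ and $k=\pi$, zero is an isolated simple eigenvalue, and the branches $E_1(k)$ and $E_2(k)$ through it have slopes $v_1>0>v_2$.

Under (E), each small quasienergy $\varepsilon$ has two momenta $k_{1,2}(\varepsilon)$ and normalized modes $\phi_{1,2}(\varepsilon)$, all analytic in $\varepsilon$ [16]. Optimality also requires that a point impurity can backscatter.

**(B)** For some row $y$, with projector $P_y$, the element $\langle\phi_2(\varepsilon)|P_y\sigma_z|\phi_1(\varepsilon)\rangle$ does not vanish identically in $\varepsilon$.

The orders $n=0,1,2,3$ correspond to the modes $L_3,\dots,L_6$ of Ref. [6]. For order $n$, let $k_*=0$ if $n\le1$ and $k_*=\pi$ otherwise. Define $\tilde\lambda=(-1)^nJ_n(\alpha)\lambda$ and

$$
a(y)=\mathcal N e^{-y/\xi}\sin\theta y,\qquad e^{-2/\xi}=\frac{2-|\tilde\lambda|}{2+|\tilde\lambda|},\qquad \cos\theta=\frac{m_n-2\cos k}{\sqrt{4-\tilde\lambda^2}}.\tag{4}
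$$

This is the normalized profile obtained in Ref. [6] from the effective Hamiltonian. Let $|s\rangle$ be the $\sigma_x$ eigenstate with eigenvalue $s=\operatorname{sgn}\tilde\lambda$. The opposite sign convention for $\sin k_y$, used in the edge calculation of Ref. [6], reverses $s$ and the velocities.

**Result 1.** *Assume Eq. (2) and $J_n(\alpha)\neq0$ for $n=0,\dots,3$. For sufficiently small $\lambda>0$, (E) holds in both gaps. The mode of order $n$ crosses the gap center at $k_*$ with speed $|\tilde\lambda|+O(\lambda^2)$, and its wave function at $t=0$ is $a(y)|s\rangle+O(\lambda)$ in norm. If also $J_0(\alpha)\ne J_2(\alpha)$ and $J_1(\alpha)\ne J_3(\alpha)$, then (B) holds in both gaps.*

The proof is in Appendix A.

## III. Edge-state preparation

Consider a cloud that is wide along the edge and has momentum $q_x=k_*$. Its loading efficiency $P$ is the squared overlap of its transverse wave function with the exact mode at $t=0$. We work under the assumptions of Result 1 and let $\lambda\to0$. Then $\xi\simeq2/|\tilde\lambda|$, $\mathcal N^2=(4/\xi)[1+O(\lambda)]$, and $\theta$ stays away from $0$ and $\pi$.

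### A. Limit of the kicked Gaussian wave packet

Take $f(y)e^{iq_yy}$ times any spinor, where $f$ is a normalized Gaussian on $y\geq1$ with any center and width. Result 1 gives

$$
\sqrt P\le\frac{\mathcal N}{2}\big(|\Sigma_+|+|\Sigma_-|\big)+O(\lambda),\qquad \Sigma_\pm=\sum_{y\ge1}f(y)e^{-y/\xi}e^{i(q_y\pm\theta)y}.
$$

The Cauchy–Schwarz inequality gives $|\Sigma_\pm|\le\sqrt{\xi/2}$. The sequence $f(y)e^{-y/\xi}$ is unimodal and at most one, so summation by parts also gives $|\Sigma_\pm|\le1/|\sin[(q_y\pm\theta)/2]|$. At least one of the two sums is therefore $O(1)$, and both are when $q_y=0$ or $\pi$. Hence

$$
P\le\tfrac12+O(\lambda^{1/2})\ \text{ for every }q_y,\qquad P=O(\lambda)\ \text{ for }q_y=0,\pi.\tag{5}
$$

The mode is a standing wave, and a kick matches only one of its two running components.

### B. Reflecting a spin helix from the boundary

The boundary can supply the other component. Keep the Raman coupling off for $-t_1<t<0$, where $t_1$ is a multiple of $T$, and switch it on at $t=0$. At $t=-t_1$ prepare

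$$
\psi(y)\propto f(y-y_0)\,e^{-i\theta y\sigma_z}|{-s}\rangle,\tag{6}
$$

with $f$ even and normalized on $\mathbb Z$. A Zeeman-gradient pulse imprints this helix. We choose $t_1$ such that $2t_1\sin\theta=\xi\ln\xi+O(1)$, and take $y_0$ to be the nearest integer to $2t_1\sin\theta$.

**Result 2.** *For $f\propto e^{-|y|/\xi}$, the protocol loads the chosen mode with*

$$
P=1-O\big([\lambda\ln(1/\lambda)]^{3/2}\big).\tag{7}
$$

*For $f\propto e^{-y^2/4\delta_y^2}$ with $\delta_y=\rho\xi$, the efficiency tends to $\sqrt{8\pi}\,\rho\,e^{2\rho^2}\operatorname{erfc}^2\rho$, which is $0.97$ at $\rho=0.65$.*

To derive this, first evolve Eq. (6) on the full line. The drive integrates to zero over the time $t_1$. The component with $\sigma_z=\pm1$ and momentum $\mp\theta+p$ has energy

$$
\pm n\omega/2-2p\sin\theta+O(\lambda^2+p^2).
$$

The first term gives both spins the same factor, $1$ or $-1$, and the second moves both toward the wall. Up to that sign, the state at $t=0$ is $f(y)e^{-i\theta y\sigma_z}|{-s}\rangle$, with squared error at most

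$$
C\int_{-\pi}^{\pi}\min\{1,\ t_1^2p^4+t_1^2\lambda^4+p^2\}\,|\hat f(p)|^2dp=O\big((t_1/\xi^2)^{3/2}\big).
$$

Here we used $|\hat f(p)|^2\le C\xi/(1+\xi^2p^2)^2$, which holds for both envelopes. The term $p^2$ accounts for rounding $y_0$.

The map $\psi(y)\mapsto\psi(y)-\psi(-y)$ converts this evolution into the evolution with a wall. It changes the initial state by only $O(1/\xi)$. The final state is thus

$$
-2if(y)\sin(\theta y)\,\sigma_z|{-s}\rangle=-2if(y)\sin(\theta y)|s\rangle.
$$

For the exponential envelope this equals $-ia(y)|s\rangle+O(\lambda)$, which proves Eq. (7). For the Gaussian, the modulus of the overlap tends to $\xi^{-1/2}\int f(y)e^{-|y|/\xi}dy$, whose square is the stated expression.

The exponential envelope is the bound state of a single attractive row. The momentum $q_x$ selects the valley, and the pitch $\theta$ selects the gap. All other edge and bulk states together receive the fraction $1-P$.

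## IV. Counterpropagating edge-state transport

We follow the packet

$$
\Psi_0=g(x)\,\phi_1(0)\big|_{t=0},\qquad g(x)\propto e^{-x^2/4\delta_x^2},\qquad\|\Psi_0\|=1,\tag{8}
$$

and write $v=v_1$ and $X$ for the position along the edge. The statements for the other valley follow by reflecting $x$ and multiplying by $(-1)^x$. In this section $\lambda$ need not be small.

### A. Ballistic motion for every smooth configuration

**Result 3.** *Assume (E), and fix $0<q<\pi$ and $\zeta>0$. For every sufficiently large $\delta_x$ there are $W_0>0$ and $C$ with the following property. Let $\kappa>0$, and let $V(x,y)$ be any potential, real for real $x$, that is analytic in $|\operatorname{Im}x|<\kappa$ with $|V|\le W_0$ there. Then*

$$
\|(X-vt)U(t)\Psi_0\|\le\zeta t+C\qquad\text{for all }0\le t\le e^{2q\kappa}.\tag{9}
$$

*Neither $W_0$ nor $C$ depends on $\kappa$ or $V$.*

For $t\ge C/\zeta$ in this range, the atom lies within $\sqrt\zeta\,t$ of $vt$ with probability at least $1-4\zeta$. By unitarity, a cloud whose squared overlap with $\Psi_0$ is $P$ does so with probability at least $P-4\sqrt\zeta$.

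The long-range disorder of Refs. [2,6] is

$$
V_{\rm sm}(\mathbf r)=\sum_l\frac{V_l}{\sqrt{|\mathbf r-\mathbf r_l|^2+d^2}}.\tag{10}
$$

We measure its strength by $W=\sup_{\mathbf r}\sum_l|V_l|/\sqrt{|\mathbf r-\mathbf r_l|^2+d^2}$. For $|\operatorname{Im}x|<\vartheta d$ with $\vartheta<1$, the real part of each radicand is at least $1-\vartheta^2$ times its value at $\operatorname{Re}x$. Hence $|V_{\rm sm}|\le W/\sqrt{1-\vartheta^2}$ in that strip. Taking $\vartheta$ close to one gives the following consequence.

*For every $q<\pi$, Eq. (9) holds up to $t=e^{2qd}$, for any number and arrangement of impurities, provided that $W$ is below a threshold independent of $d$.*

The proof, in Appendix B, has two main steps. First, a local change of basis reduces the intervalley amplitude per site to $b\approx e^{-\pi\kappa}$. Such amplitudes can still add up to total reflection over a length $1/b$. Second, analyticity in the quasienergy shows that this happens only for a small fraction of quasienergies, until the length approaches $1/b^2$.

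### B. Optimality of the exponent

**Result 4.** *Assume (E) and (B), and fix $q>\pi$, $\zeta>0$, and a sufficiently large $\delta_x$. For all large $d$ there is a finite configuration of the form (10), with $W\to0$ as $d\to\infty$, such that*

$$
\frac2\tau\int_0^\infty e^{-2t/\tau}\,\big\|\mathbb 1_{|x|>e^{2qd}}\,U(t)\Psi_0\big\|^2dt\le\zeta\qquad\text{for all }e^{2qd}\le\tau\le e^{d^2}.\tag{11}
$$

Thus $2\pi$ cannot be replaced by a larger exponent, however weak the disorder. The configuration, built in Appendix C, is a chain of about $1/b$ Bragg mirrors. Each has length about $1/b$ and reflects a quasienergy interval of width about $b$.

## V. Discussion and conclusions

Reflecting a spin helix raises the weak-coupling loading efficiency from at most $1/2$ to one, or to $0.97$ with a Gaussian envelope. The loaded packet is protected from weak long-range disorder over a worst-case distance $\exp[(2\pi+o(1))d]$, in the sense of Results 3 and 4.

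The results are unconditional at weak Raman coupling, away from the isolated drive amplitudes excluded in Result 1. For $t_{\rm so}=0.5t_0$, $m_z=V_0=3t_0$ and $\omega=4t_0$, property (E) describes the spectrum reported numerically in Ref. [6]. We have not proved (E) or (B) at that point. Equation (4) gives $\xi$ between about four and eight sites there, so the modes already extend well beyond two rows.

The threshold $W_0$ is not optimized, and interactions are not included. Result 4 concerns a designed configuration. For random configurations that obey the strength condition, we have proved the lower bound on the range only.

## Appendix A: Edge modes of the clean system

Here we prove Result 1. All constants are independent of $\lambda$.

### 1. Momenta near a valley

By Eq. (2), in a fixed neighborhood of $k_*$ we have $|m_n-2\cos k|<2$, while $|D_{n'}|\ge c$ for all other $n'$ of the same parity.

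Consider the block $n$ of Eq. (3) without its $\sin k$ term. It maps $\psi|s\rangle$ to $(A\psi)|{-s}\rangle$, where

$$
A=m_n-2\cos k-(1+|\tilde\lambda|/2)\,S-(1-|\tilde\lambda|/2)\,S^\dagger,\qquad S=e^{ik_y}.
$$

The kernel of $A$ is spanned by $a$. Since $SS^\dagger=1$,

$$
A^\dagger=-(1+|\tilde\lambda|/2)(1-z_+S)(1-z_-S)S^\dagger,\qquad z_\pm=e^{-1/\xi\pm i\theta}.
$$

Partial fractions give $\|[(1-z_+S)(1-z_-S)]^{-1}\|\le C\xi$, and $S^\dagger$ is an isometry. Hence $\|A^\dagger\psi\|\ge c\lambda\|\psi\|$.

The omitted term $\tilde\lambda\sin k\,\sigma_x$ anticommutes with the rest of the block. The block therefore has the simple eigenvalue $|\tilde\lambda|\sin k$, and its remaining spectrum satisfies $|E|\ge|\tilde\lambda\sin k|+c'\lambda$.

Eliminating the other blocks by the Schur complement adds a term $O(\lambda^2)$ that is analytic in $E$. Thus $K(k)$ has just one spectral point in $|E|\le|\tilde\lambda\sin k|+c'\lambda/2$. It is a simple eigenvalue $E(k)=|\tilde\lambda|\sin k+O(\lambda^2)$, and its eigenvector has components

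$$
\phi^{(n)}=a|s\rangle+O(\lambda),\qquad
\sigma_z\phi^{(n')}=-\lambda\mathcal J_{n'n}D_{n'}^{-1}(\sin k\,\sigma_x+\sin k_y\,\sigma_y)\,a|s\rangle+O(\lambda^2).\tag{A1}
$$

At $k_*$ the matrix $\sigma_x$ anticommutes with Eq. (3), so $E(k_*)=0$ exactly. The Hellmann–Feynman formula gives

$$
E'(k)=|\tilde\lambda|\cos k+O(\lambda|\sin k|+\lambda^2).
$$

This gives the stated velocities and excludes other zeros in a fixed neighborhood of $k_*$.

At $k_*$, the difference $w=\phi-|n\rangle a|s\rangle$ satisfies $\|w\|+\|K(k_*)w\|=O(\lambda)$. Duhamel's formula gives $\sup_t\|w(t)\|\le\|w\|+T\|K(k_*)w\|$, so the estimate also holds at $t=0$.

### 2. Momenta between the valleys

Let $|\sin k|\ge c$, and suppose that $\|K(k)\psi\|\le\lambda^2$ for a normalized $\psi$. Then $\|D\psi\|=O(\lambda)$. Let $n$ and $n+2$ be the two orders among $0,\dots,3$ that belong to the gap. We need three estimates.

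(i) By Eq. (2), all other components of $\psi$ have total norm $O(\lambda)$.

(ii) Since $D_n-D_{n+2}=\omega$, we have $\langle\psi^{(n)}|\psi^{(n+2)}\rangle=O(\lambda)$.

(iii) The spectral density of $\cos k_y$ at $y=1$ is bounded, so $\langle1|(D_{n'}^2+\lambda^2)^{-1}|1\rangle\le C/\lambda$ for every $n'$. The Cauchy–Schwarz inequality then gives $\|\psi(y=1)\|^2=O(\lambda)$.

Let $\chi$ be the affine function of $m_z-2\cos k-2\cos k_y$ that equals $1/\mathcal J_{n'n'}$ at $n'\omega/2$ for $n'=n,n+2$. Then

$$
\{\chi\sigma_x,K(k)\}=2\lambda\sin k\,\chi\mathcal J+i\lambda\mathcal J[\chi,\sin k_y]\sigma_z.
$$

By (i) and (ii), $\langle\chi\mathcal J\rangle=1+O(\lambda)$. Because $[\cos k_y,\sin k_y]=\frac i2|1\rangle\langle1|$, the last term has expectation $O(\lambda^2)$ by (iii). The left side also has expectation $O(\lambda^2)$. This contradicts $|\sin k|\ge c$ for small $\lambda$, and (E) follows.

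### 3. The backscattering element

Take $\varepsilon=\lambda e$ with $e\neq0$ small and fixed. Then $\sin k_1=e/|J_n|+O(\lambda)$ and $\sin k_2=e/|J_{n+2}|+O(\lambda)$.

The running components $\mathcal Ne^{-y/\xi\pm i\theta y}$ of $a$ are eigenvectors of $\cos k_y$ and $\sin k_y$ up to $O(\lambda^{1/2})$. To this accuracy, the operator $D_{n'}$ of the partner order in Eq. (A1) acts as $-\omega$ for mode 1 and as $+\omega$ for mode 2.

We test with $e^{-i(\theta_1+\theta_2)y}$. One product of running components is then nonoscillatory. The other three oscillate with wave numbers $2\theta_1$, $2\theta_2$ and $2(\theta_1+\theta_2)$. None of these approaches a multiple of $2\pi$, because $\cos\theta_1+\cos\theta_2\to m_{n+1}+O(e^2)\ne0$. Consequently,

$$
\langle\phi_2|e^{-i(\theta_1+\theta_2)y}\sigma_z|\phi_1\rangle=c_0\frac{\lambda J_{n+1}}{\omega}\langle s_2|(\sin k_1-\sin k_2)\sigma_x+(\sin\theta_1+\sin\theta_2)\sigma_y|s_1\rangle+O(\lambda^{3/2}),
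$$

where $|c_0|=\frac14\mathcal N_1\mathcal N_2\sum_{y\ge1}e^{-y/\xi_1-y/\xi_2}$ is bounded below.

If $s_1\ne s_2$, only the $\sigma_y$ term contributes, and it is nonzero. If $s_1=s_2$, only the $\sigma_x$ term contributes, and it is nonzero when $J_n\ne J_{n+2}$. Some row therefore has a nonzero element, and analyticity in $\varepsilon$ gives (B).

## Appendix B: Proof of the transport bound

Here we prove Result 3. Fix $q<q'<\pi$, and put $b=e^{-q'\kappa}$ and $\Delta=\delta_x^{-3/4}$. We study $K-z$ for $|z|<2\Delta$, with $W_0\le\Delta$. The time $t$ corresponds to $z=\varepsilon+i\eta$ with $\eta=1/t$.

The velocity operator is bounded, so any bounded range of $t$ can be absorbed into the constant in Eq. (9). We may therefore take $\eta$ small and $\kappa$ large, depending on $\delta_x$. Since $\eta\ge e^{-2q\kappa}$, we may assume

$$
\eta<\Delta,\qquad b^2\ln(1/\eta)\le\Delta^2\eta.\tag{B1}
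$$

Unless stated otherwise, constants depend only on the clean Hamiltonian and on $q'$.

### 1. Exact reduction to two channels

Regard $u(x)$ as a vector in the space of $y$, spin and time. Then

$$
(Ku)(x)=[K_\perp+V(x,\cdot)\sigma_z]u(x)+Bu(x+1)+B^\dagger u(x-1),
$$

with $K_\perp$ self-adjoint and $B$ bounded. We use the weighted-space construction familiar from center-manifold theory [17].

By (E), there is a $\gamma>0$ such that, for small $z$, the resolvent $[K(k)-z]^{-1}$ is analytic in $|\operatorname{Im}k|<2\gamma$ except for simple poles at $k_{1,2}(z)$. These poles lie in $|\operatorname{Im}k|<\gamma/2$.

Let $\mathcal X_\pm$ and $\mathcal X$ be the Banach spaces of sequences bounded by multiples of $e^{\pm\gamma x}$ and $e^{\gamma|x|}$, respectively. Fourier inversion along $\operatorname{Im}k=\mp\gamma$ gives the inverses $G^0_\pm$ of $K^0-z$ on $\mathcal X_\pm$. For rapidly decaying $F$, the residue theorem gives

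$$
[(G_+^0-G_-^0)F](x)=i\sum_{j=1,2}\frac{e^{ik_jx}}{E_j'(k_j)}\,\Pi_j\hat F(k_j),\tag{B2}
$$

where $\Pi_j$ is the eigenprojector of branch $j$ and $\hat F(k)=\sum_xe^{-ikx}F(x)$.

If $u\in\mathcal X$ solves $(K^0-z)u=0$, then $u=(G^0_+-G^0_-)F$ with the finitely supported $F=(K^0-z)\mathbb 1_{x\ge0}u$. The clean solutions in $\mathcal X$ are therefore exactly the combinations of the two Bloch waves.

The operator $\mathcal G=G_+^0\mathbb 1_{x\ge0}+G^0_-\mathbb 1_{x<0}$ is a right inverse of $K^0-z$ on $\mathcal X$. Hence the solutions of $(K-z)u=0$ in $\mathcal X$ are the images of the clean ones under $(1+\mathcal GV\sigma_z)^{-1}$. They form a two-dimensional space, analytic in $z$ and in small, bounded, possibly complex $V$. Below, "solution" means an element of this space.

Write $\phi_j=\phi_j(0)$, and introduce the coordinates

$$
\tilde c_1(x)=\tfrac12\langle\phi_1|u(x)+u(x+1)\rangle,\qquad \tilde c_2(x)=\tfrac12\langle\phi_2|u(x)-u(x+1)\rangle.
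$$

At $z=V=0$ these are the amplitudes of the two Bloch waves. For small $\Delta$, their values at any one $x$ therefore determine the solution, and

$$
\tilde c(x+1)=\mathsf T_x\tilde c(x),\qquad \mathsf T_x=\operatorname{diag}(1,-1)+O(\Delta),\qquad u(x)=[(\phi_1,\phi_2)+O(\Delta)]\,\tilde c(x).
$$

The coefficients depend on $x$ only through the translated potential $V(\cdot+x,\cdot)$. They thus extend analytically to $|\operatorname{Im}x|<\kappa$, with the same bounds.

### 2. Exponentially accurate decoupling

Let $p=-i\partial_x$. Choose a smooth cutoff $\chi(p)$, supported in $(-\pi,\pi)$ and equal to one on a neighborhood of $[-q',q']$. The operator $L=\chi(p)/(1+e^{ip})$ is a convolution with an integrable kernel. It is bounded in the supremum norm on every horizontal line.

For $h$ bounded and analytic in the strip,

$$
\sup_{x\in\mathbb R}\big|h-(1+e^{ip})Lh\big|\le Cb\sup_{|\operatorname{Im}x|<\kappa}|h|.\tag{B3}
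$$

Indeed, $(1-\chi)h$ is the sum of the multipliers $(1-\chi)\mathbb 1_{\pm p>0}e^{-(\kappa-1)|p|}$ applied to $h(x\mp i(\kappa-1))$. These multipliers and their first derivatives have $L^2$ norm $O(b)$, so their kernels have $L^1$ norm $O(b)$.

The ratio $h=\tilde c_2/\tilde c_1$ obeys $h(x+1)+h(x)=N(x,h(x))$, where $N$ is analytic and $O(\Delta)$ for $|h|\le1/2$. The contraction principle gives a fixed point $h_1=LN(\cdot,h_1)=O(\Delta)$, analytic in the strip and in $z$. By Eq. (B3), it satisfies the recursion up to $O(b)$ for real $x$. The ratio $\tilde c_1/\tilde c_2$ gives a function $h_2$ in the same way.

Define $c$ by $\tilde c=\begin{pmatrix}1&h_2\\h_1&1\end{pmatrix}c$. Then $c(x+1)=M_xc(x)$, and for real $x$,

$$
M^{11}_x=1+O(\Delta),\qquad M_x^{22}=-1+O(\Delta),\qquad M_x^{12},\,M_x^{21}=O(b).\tag{B4}
$$

### 3. The current

For a solution with real $V$, the bond current $j_0(x)=-2\operatorname{Im}\langle u(x-1)|Bu(x)\rangle$ satisfies

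$$
j_0(x)-j_0(x+1)=2\eta\|u(x)\|^2.\tag{B5}
$$

Its average $j(x)=[j_0(x)+j_0(x+1)]/2$ is a Hermitian form $c(x)^\dagger\Gamma_xc(x)$. At $z=V=0$, averaging over two sites cancels the intervalley terms in both the current and the density. Therefore

$$
\Gamma_x=\operatorname{diag}(v_1,v_2)+O(\Delta),\qquad \Gamma_x-M_x^\dagger\Gamma_{x+1}M_x=2\eta[1+O(\Delta)].\tag{B6}
$$

This holds for all real $x$, because every real translate of $V$ is real. Also, $\Gamma_x$ extends analytically and boundedly to the strip, on replacing each conjugate $\overline{h(x)}$ by $\overline{h(\bar x)}$.

The off-diagonal entry of Eq. (B6) reads

$$
\Gamma^{12}_x+\Gamma^{12}_{x+1}=O(\Delta)\Gamma^{12}_{x+1}+O(b+\eta).
$$

Applying $L$ and Eq. (B3) gives $\sup_x|\Gamma_x^{12}|=O(b+\eta)$. In the diagonal entries of Eq. (B6), the terms containing $M^{12}$ or $M^{21}$ are then $O(b^2+b\eta)=O(\Delta\eta)$. Hence

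$$
\ln\frac{\Gamma^{jj}_x}{|M^{jj}_x|^2\,\Gamma^{jj}_{x+1}}=\frac{2\eta}{v_j}[1+O(\Delta)],\qquad j=1,2.\tag{B7}
$$

These estimates remain valid when $\eta$ is replaced by any $\operatorname{Im}z\in[\eta,\Delta]$.

### 4. The sum rule

For $\operatorname{Im}z>0$, the current decreases with $x$. A nonzero solution with $c_2(x_0)=0$ has $j>0$ for $x\le x_0$. Its ratio $c_2/c_1$ is therefore bounded there and analytic in $z$.

Letting $x_0\to\infty$ along a subsequence and using Montel's theorem, we obtain a solution with $j\ge0$ everywhere. By Eq. (B5), it is square summable at $+\infty$. It is unique up to a factor, because all nonzero solutions of this kind have $j>0$ while $\Gamma_x$ is indefinite. For this solution define

$$
r_x(z)=\frac{c_2(x)}{c_1(x)},\qquad \varrho_x=\frac{j(x)}{\Gamma_x^{11}|c_1(x)|^2}=1-\frac{|v_2|}{v}|r_x|^2+O(\Delta).
$$

The function $r_x$ is bounded and analytic, and $\varrho_x\ge c\operatorname{Im}z$.

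The recursion gives $|r_x|\le|M_x^{11}/M_x^{22}||r_{x+1}|+Cb$. By Eq. (B7), a product of $m$ consecutive factors $|M^{11}/M^{22}|$ is at most $Ce^{-cm\operatorname{Im}z}$. Thus $|r_x|\le Cb/\operatorname{Im}z$.

It follows that the analytic function $\beta_x(z)=\ln(1+M_x^{12}r_x/M_x^{11})$ satisfies $|\beta_x|\le Cb^2/\operatorname{Im}z$. Let $\langle\cdot\rangle$ denote the average over $|\varepsilon|\le\Delta$ at height $\eta$. Cauchy's theorem on the rectangle $[-\Delta,\Delta]+i[\eta,\Delta]$, together with Eq. (B1), gives

$$
|\langle\beta_x\rangle|\le Cb^2\ln(1/\eta)/\Delta\le C\Delta\eta.\tag{B8}
$$

This is the step at which $b$ is replaced by $b^2$.

Put $\nu=\eta/v$. Equation (B6) implies $1-j(x+1)/j(x)\ge2\nu(1-C\Delta)/\varrho_x$. In particular, $j(x)\le w_xj(0)$ for $x\geq0$, where $w_x=(1+\nu)^{-x}$. Since $c_1(x+1)=M_x^{11}e^{\beta_x}c_1(x)$, Eq. (B7) yields

$$
\frac{2\nu(1-C\Delta)}{\varrho_x}\le\ln\frac{j(x)}{j(x+1)}=\ln\frac{\varrho_x}{\varrho_{x+1}}+2\nu[1+O(\Delta)]-2\operatorname{Re}\beta_x.\tag{B9}
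$$

Summation by parts gives

$$
\sum_{x\ge0}w_x\ln\frac{\varrho_x}{\varrho_{x+1}}=(1+\nu)\ln\varrho_0-\nu\sum_{x\ge0}w_x\ln\varrho_x\le(1+\nu)(\varrho_0-1)+\nu\sum_{x\ge0}w_x\Big(\frac1{\varrho_x}-1\Big).
$$

Multiply Eq. (B9) by $w_x$, sum, and average. With Eq. (B8) and $\nu\sum_x w_x=1+\nu$, we find

$$
\Big\langle(1+\nu)(1-\varrho_0)+\nu\sum_{x\ge0}w_x\frac{1-\varrho_x-C\Delta}{\varrho_x}\Big\rangle\le C'\Delta.
$$

Treating $\varrho_x\ge1/2$ and $\varrho_x<1/2$ separately shows that the fraction is at least $c|r_x|^2/\varrho_x-C''\Delta$. We arrive at

$$
\langle\mathcal R\rangle\le C\Delta,\qquad \mathcal R(\varepsilon)=|r_0|^2+\eta\sum_{x\ge0}w_x\frac{|r_x|^2}{\varrho_x}.\tag{B10}
$$

The bound $j(x)\le w_xj(0)$ shows that $\mathcal R$ controls the backward-moving weight:

$$
\eta\sum_{x\ge0}|c_2(x)|^2\le C\mathcal R\,j(0).\tag{B11}
$$

### 5. The resolvent of the packet

In this subsection and the next, $o(1)$ denotes a quantity made arbitrarily small by choosing first $\delta_x$ large and then $W_0$ and $\eta$ small. The choice is uniform in $V$ and $\kappa$, subject to Eq. (B1).

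Let $F=g(x)\phi_1$ and $u=(K-\varepsilon-i\eta)^{-1}F$. Define $\|u\|_\eta^2=(\eta/\pi)\int\|u\|^2d\varepsilon$. For any bounded $Z$, Parseval's identity gives

$$
\|Zu\|_\eta^2=2\eta\int_0^\infty e^{-2\eta t'}\|Ze^{-iKt'}F\|^2dt'.\tag{B12}
$$

In particular, $\|u\|_\eta=1$.

The inverses $G_\pm$ of $K-z$ on $\mathcal X_\pm$ exist by a Neumann series. The differences $u^\pm=u-G_\mp F$ are solutions, square summable at $\pm\infty$. The remainders $\mathbb 1_{\pm x\geq0}G_\mp F$ have norms bounded by a constant that depends on $\delta_x$.

Since $u^+-u^-=(G_+-G_-)F$, Eq. (B2) determines the jump of the coordinates. Uniformly for $|\varepsilon|\le\Delta$,

$$
c^+(0)-c^-(0)=\frac iv\,\hat g(k_1(\varepsilon))\,[(1,0)^{\sf T}+O(\Delta)]+o(1).\tag{B13}
$$

Here we used that $\hat g(k_2)$ is exponentially small in $\delta_x^2$, and that $G_\pm\to G_\pm^0$ as $W_0\to0$.

Let $\Omega=\{|\varepsilon|\le\Delta:\mathcal R\le\delta_x^{-1/4}\}$. By Eq. (B10), its complement in $[-\Delta,\Delta]$ has measure $O(\delta_x^{-5/4})$. Since $|\hat g|^2\le C\delta_x$ and $\Delta\delta_x\to\infty$,

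$$
\frac1{2\pi v}\int_\Omega|\hat g(k_1(\varepsilon))|^2d\varepsilon=1+o(1).
$$

The solution $u^-$ has $j\le0$, so $|c_1^-|\le C|c_2^-|$. On $\Omega$ we also have $c_2^+(0)=o(1)\,c_1^+(0)$. Equation (B13) then gives $c_1^+(0)=(i/v)\hat g(k_1)[1+o(1)]+o(1)$. The current $j^+$ of $u^+$ therefore satisfies

$$
\frac1{2\pi}\int_\Omega j^+(0)\,d\varepsilon=1+o(1).
$$

By Eq. (B5), the part of $u$ with $\varepsilon\in\Omega$ and $x\ge0$ carries all but $o(1)$ of the total weight. Thus

$$
\|u-\mathbb 1_\Omega\mathbb 1_{x\ge0}\,u^+\|_\eta=o(1).\tag{B14}
$$

### 6. The displacement

Let $\phi_1'$ be the $k$ derivative of the first mode at $k=0$. Define the bounded operators

$$
Y=-i|\phi_1'\rangle\langle\phi_1|,\qquad Z=i[K,X+Y]-v.
$$

The operator $Z$ has range one in $x$. Differentiating the eigenvalue equation gives $[K'(0)-v]\phi_1=-K(0)\phi_1'$. For $V=0$, therefore, $Z$ annihilates the constant sequence $\phi_1$.

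It follows that $\|(Zu^+)(x)\|\le C(\Delta|c_1^+(x)|+|c_2^+(x)|)$. Equations (B11) and (B14) now give $\|Zu\|_\eta=o(1)$. The cut at $x=0$ contributes only $O(\eta^{1/2})$ at fixed $\delta_x$.

To return to the physical evolution, define $\tilde F(t')=U(t')\Psi_0$ for $0\le t'<T$, extended periodically or antiperiodically. Duhamel's formula gives $\|\tilde F-F\|\le T\|KF\|=O(\delta_x^{-1}+W_0)$. For a time-independent operator $O$, the standard expression for $e^{-iKt}$ [15] gives

$$
\|Oe^{-iKt}\tilde F\|^2=\frac1T\int_t^{t+T}\|OU(t')\Psi_0\|^2dt'.\tag{B15}
$$

Integrating the Heisenberg equation for $X+Y$, we obtain

$$
\|(X-vt)e^{-iKt}\tilde F\|\le\|X\tilde F\|+2\|Y\|+\int_0^t\|Ze^{-iKt'}\tilde F\|\,dt'.
$$

By the Cauchy–Schwarz inequality and Eq. (B12) with $\eta=1/t$, the integral is $o(1)\,t$. Finally, $\|(X-vt)U(t')\Psi_0\|$ varies by at most a constant as $t'$ runs over one period. Equation (B15) then proves Eq. (9).

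## Appendix C: A confining impurity configuration

Here we prove Result 4. We fix a small window $[-\Delta,\Delta]$, now independent of $\delta_x$, in which the clean spectrum consists of the two edge branches.

### 1. One row of impurities

The modes belong to isolated eigenvalues, so they decay exponentially in $y$, uniformly in the window [18]. Hence

$$
\mu(p,\varepsilon)=\langle\phi_2(\varepsilon)|e^{py}\sigma_z|\phi_1(\varepsilon)\rangle
$$

is analytic for small real $p$ and $\varepsilon$. By (B), it is not identically zero. Choose a small $p>0$ with $\mu(p,\cdot)\not\equiv0$, and a number $q_1$ with $\pi^2/\sqrt{\pi^2-p^2}<q_1<q$. In this Appendix, $b=e^{-q_1d}$.

The clean spectral measure of $F=g\phi_1$ has no atoms in the window and has mass $O(\delta_x^{-2})$ outside it. We can therefore choose a finite union $\mathcal E$ of closed intervals in the window whose interior carries all but $\zeta/4$ of this measure, and which avoids $\varepsilon=0$ and the zeros of $\mu(p,\cdot)$.

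For $\varepsilon\in\mathcal E$, let $Q$ be the distance between $k_1(\varepsilon)$ and $k_2(\varepsilon)$ on the circle. It is close to $\pi$. Because the velocities have opposite signs, it stays strictly below $\pi$, uniformly on $\mathcal E$.

Place impurities of strength $w\cos Ql$ at the points $(l,y_0)$, with $l\in\mathbb Z$ and $y_0=pd/\sqrt{Q^2-p^2}$. By Poisson summation, their potential on the lattice is $V_{\rm row}=w\Phi(y)\cos Qx$, where

$$
\Phi(y)=2\sum_{m\in\mathbb Z}\mathrm K_0\big(|Q+2\pi m|R(y)\big),\qquad R(y)=\sqrt{d^2+(y-y_0)^2},
$$

and $\mathrm K_0$ is the modified Bessel function.

The function $R$ is convex, with $R'(0)=-p/Q$. The asymptotics $\mathrm K_0(u)\sim\sqrt{\pi/2u}\,e^{-u}$ therefore give, as $d\to\infty$,

$$
\frac{\Phi(y)}{\Phi(0)}\to e^{py},\qquad \frac{\Phi(y)}{\Phi(0)}\le C\min\{e^{py},e^{Cp^2d}\},\qquad \ln\Phi(0)=-\frac{Q^2d}{\sqrt{Q^2-p^2}}+O(\ln d).
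$$

Choose $w=b/\Phi(0)$. Then $w\le e^{-cd}$, and $\|V_{\rm row}\|\le b^{3/4}$ if $p$ was chosen small enough.

### 2. The Bragg gap

Let $\Pi$ project onto the two edge branches with $|k-k_j(\varepsilon)|\le b^{1/3}$. On its complement, $|K^0-\varepsilon|\ge cb^{1/3}$. Eliminating the complement therefore changes $\Pi(K^0+V_{\rm row}\sigma_z-\varepsilon)\Pi$ by $O(b^{3/2-1/3})=o(b)$.

Since $Q$ stays away from $0$ and $\pi$, this projected operator couples only the pairs $k_1+k'$ and $k_2+k'$. Each $2\times2$ block has diagonal entries $v_jk'[1+o(1)]$, which have opposite signs. By dominated convergence, its off-diagonal entry is $\frac b2[\mu(p,\varepsilon)+o(1)]$.

The determinant of the block has modulus at least $c(k'^2+b^2)$, and its norm is at most $C(|k'|+b)$. Consequently, uniformly for $\varepsilon\in\mathcal E$,

$$
\|(K^0+V_{\rm row}\sigma_z-\varepsilon)u\|\ge c_1b\|u\|.\tag{C1}
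$$

### 3. The chain of mirrors

Choose $N=O(1/b)$ points $\varepsilon_i\in\mathcal E$ such that every point of $\mathcal E$ is within $c_1b/4$ of one of them. For each $i$, take a segment of length $\ell=\lceil d^3/b\rceil$ of the corresponding row. Place these segments consecutively in $x>\ell$, and again in $x<-\ell$.

The array has extent $O(d^3/b^2)<e^{2qd}$. Its strength is $W\le Ce^{-cd}\ln(N\ell)$, which tends to zero.

By summation by parts, a segment or half-row at distance $x'$ contributes at most $Ce^{-cd}/x'$ to the potential, uniformly in $y$. In the middle third of a segment, $V$ therefore differs from that segment's $V_{\rm row}$ by $O(e^{-cd}\ln N/\ell)=o(b)$. For every $\varepsilon\in\mathcal E$, Eq. (C1) then provides a region of length $\ell/3$ on each side of the origin such that

$$
\|(K-\varepsilon-i\eta)u\|\ge\tfrac12c_1b\|u\|\tag{C2}
$$

for all $u$ supported in that region.

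Truncate $F$ to $|x|<\ell$, which changes it negligibly. Put $u=(K-\varepsilon-i\eta)^{-1}F$ with $\eta=1/\tau$. Let $\Lambda(x)\geq0$ be a tent function of slope $c_2b$, supported on one of the two regions. Applying Eq. (C2) to $(e^\Lambda-1)u$ gives

$$
\tfrac12c_1b\,\|(e^\Lambda-1)u\|\le\|[K,e^\Lambda]u\|\le Cc_2b\,\|e^\Lambda u\|.
$$

For small $c_2$, this implies $\|(e^\Lambda-1)u\|\le\|u\|\le\tau$. At the center of the region, therefore, $\|u(x)\|\le C\tau e^{-cd^3}$. By Eq. (B5), the total weight of $u$ beyond that point is at most $C\tau^3e^{-2cd^3}$. This tends to zero for $\tau\le e^{d^2}$.

It remains to bound the part of $\|u\|_\eta^2$ with $\varepsilon\notin\mathcal E$. It is the mass outside $\mathcal E$ of the spectral measure of $F$, smoothed by a Lorentzian of width $\eta$. As $d\to\infty$, both $\|V\|$ and $\eta$ tend to zero, so the smoothed measure converges weakly to the clean one. This part is thus at most $\zeta/4+o(1)$.

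Equations (B12) and (B15), with $\|\tilde F-F\|=O(\delta_x^{-1}+W)$, now give Eq. (11).
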